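\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\AZ}{\mathrm{AZ}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sG}{\mathsf G}
\newcommand{\e}{\mathbf e}
\newcommand{\dn}{d^{(n)}}

\begin{document}

\title[Wavefront sets in arbitrary depth]{Wavefront sets of genuine representations of arbitrary depth}
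\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ol G$ be a tame Brylinski--Deligne cover of a split $p$-adic group of any Cartan type, with $p$ large. We attach a nilpotent orbit of the dual group to each type of $\ol G$. We prove that the covering Barbasch--Vogan duals of these orbits bound the geometric wavefront set of every irreducible genuine representation. We deduce the upper bound conjecture of Gao--Liu--Lo--Shahidi for all representations, of any depth, whose supercuspidal support is non-singular, and for all representations of covers of $G_2$. For the remaining representations we reduce the conjecture to an inequality for unipotent representations of linear groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$, with residue field $k$ of order $q$. Let $G$ be the group of $F$-points of a split connected reductive group. Assume $\mu_n\subset F^\times$, and let $\ol G$ be an $n$-fold Brylinski--Deligne cover of $G$ \cite{BD}, with Weyl-invariant quadratic form $Q$. For a root $\alpha$ put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The roots of the complex dual group $\ol G^\vee$ are the $n_\alpha\alpha^\vee$, see \cite{Wei}.

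Near the identity, the character of an irreducible genuine representation $\pi$ is a linear combination of Fourier transforms of nilpotent orbital integrals \cite{Li}. We write $\WF(\pi)$ for the set of maximal geometric orbits that occur.

Gao, Liu, Lo and Shahidi \cite{GLLS} introduced a duality $\dn_G$ from nilpotent orbits of $\ol G^\vee$ to those of $G$. If $\OO^\vee$ has neutral element $h$, then $\dn_G(\OO^\vee)$ is the orbit attached to the maximal primitive ideal with infinitesimal character $h/2$. The map depends only on the root system and the $n_\alpha$. By \cite[Theorem 1.1]{GLLS} it reverses the closure order, and for a Levi subgroup $L$ one has
\begin{equation}\label{E:ind}
\dn_G\circ\Sat_{\ol L^\vee}^{\ol G^\vee}=\Ind_L^G\circ\dn_L .
\end{equation}
Let $\AZ$ denote the Aubert--Zelevinsky involution. Let $\OO(\phi_\pi)$ be the monodromy orbit of the expected L-parameter of $\pi$.

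\begin{conj}[{\cite[Conjecture 1.2 (i)]{GLLS}}]\label{C}
For every irreducible genuine $\pi$, one has $\WF(\AZ(\pi))\leqslant\dn_G(\OO(\phi_\pi))$.
\end{conj}

For $n=1$ this is the conjecture of Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS}. In that case, and for large $p$, it is known for unipotent representations with real infinitesimal character \cite{CMO2}. Under a further hypothesis it is known for split classical groups \cite{AC}.

For covers, theta representations are treated in \cite{KOW}, and Kazhdan--Patterson and Savin covers of $\mathrm{GL}_r$ in \cite{GLLS,GWZ}. The closest earlier result is due to Gao and Wang \cite{GW}. They prove the conjecture in all Cartan types for Iwahori-spherical representations with positive real Satake parameter. The purpose of the present paper is to pass from there to arbitrary ramification and depth.

\subsection{Main results}
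Throughout, $p\nmid n$, and $p$ is large in terms of the root datum of $G$ and the ramification index of $F/\Q_p$.

A \emph{type} in $\pi$ consists of a twisted Levi subgroup $G^0$, a point $x$ of its building, and an irreducible genuine representation $\rho$ of the covered reductive quotient at $x$. It is required to occur in $\pi$ after tensoring with a Heisenberg--Weil representation (\S\ref{SS:types}). In \S\ref{S:orb} we attach to $\rho$ a nilpotent orbit $\OO^\vee(\rho)$ of $\ol G^\vee$, by truncated induction from its Lusztig family. Our first result holds for all representations and makes no use of L-parameters.

\begin{thm}\label{T:A}
Let $\pi$ be an irreducible genuine representation of $\ol G$. For every $\OO\in\WF(\pi)$ there is a type $\rho$ in $\pi$ with
$$\OO\leqslant\dn_G(\OO^\vee(\rho)).$$
\end{thm}

The local Langlands correspondence for covers is not known, so we must say what $\OO(\phi_\pi)$ means. Let $\pi$ be tempered, with supercuspidal support $\pi_0\otimes\nu$, where $\pi_0$ is unitary and $\nu$ is real. For any correspondence compatible with supercuspidal supports, the neutral element of $\OO(\phi_\pi)$ is conjugate to
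\begin{equation}\label{E:h}
h_0+2\nu ,
\end{equation}
where $h_0$ is the neutral element for $\pi_0$.

We call $\pi_0$ \emph{non-singular} if the connected centralizer of its inertial parameter is a torus (Definition \ref{D:ns}). Then $h_0=0$ is forced. All principal series, of any depth, have non-singular support. In general we take $h_0$ from Lusztig's parameter of a unipotent supercuspidal representation attached to $\pi_0$.

\begin{thm}\label{T:B}
For tempered $\pi$, the element \eqref{E:h} is the neutral element of a nilpotent orbit of $\ol G^\vee$. Take this orbit as $\OO(\phi_\pi)$, and extend the definition to all $\pi$ by the Langlands classification. Then Conjecture \ref{C} holds
\begin{enumerate}
\item[(i)] for every $\pi$ with non-singular supercuspidal support;
\item[(ii)] for every $\pi$, if $G$ is of type $G_2$;
\item[(iii)] for every $\pi$ and every $\ol G$, provided that the inequality {\rm(U)} of \S\ref{SS:U} holds for unipotent representations of linear groups split over an unramified extension.
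\end{enumerate}
\end{thm}

Parts (i) and (ii) are unconditional. We do not prove (U) in general, so the conjecture remains open for general singular supports. What is left of it involves neither covers nor positive depth.

The proof has three parts. In \S\ref{S:exp} we bound $\WF(\pi)$ by wavefront sets of finite groups. This combines the test functions of Barbasch--Moy \cite{BM} and Kim--Murnaghan \cite{KM} with the block decomposition of Dat--Fintzen \cite{DF}; compare \cite{CK} for linear supercuspidals.

The main new step, in \S\ref{S:ineq}, is an inequality for $\dn$. It allows $G^0$ to be ramified and the inertial parameter to be arbitrary. We prove it uniformly, by a Fourier transform on a lattice which exchanges ramified and unramified twists. This reduces it to the case treated by Gao and Wang.

In \S\ref{S:mon} we compare types with exponents. For this we use the intertwining operators along galleries of Morris \cite{Mor} and Adler--Fintzen--Mishra--Ohara \cite{AFMO}.

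\section{Types and the local character expansion}\label{S:exp}

The size of $p$ is used as follows. We have $p\nmid|W|$, where $W$ is the Weyl group. The exponential identifies the topologically nilpotent set with the topologically unipotent set $G_{0+}$, compatibly with Moy--Prasad filtrations. An invariant form identifies $\g$ with its dual. The results of \cite{DeB1,DeB2,Lus92} apply to all twisted Levi subgroups and their reductive quotients.

Fix an additive character $\psi$ with conductor the maximal ideal, and put $\psi_X(\exp Z)=\psi(\langle X,Z\rangle)$. Since $p\nmid n$, pro-$p$ subgroups of $G$ lift uniquely to $\ol G$. Hence so does $G_{0+}$.

\subsection{Types}\label{SS:types}
Let $G^0$ be a twisted Levi subgroup with absolute root system $\Phi$. Let $\Gamma$ be a central element of $\g^0$ such that $r_\alpha:=-\mathrm{val}\,\alpha(\Gamma)>0$ for all absolute roots $\alpha\notin\Phi$. For $x$ in the extended building of $G^0$ put
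$$\mathfrak k_x^+=\g^0_{x,0+}\oplus\bigoplus_{\alpha\notin\Phi}\g_{\alpha,x,r_\alpha/2},\qquad
\mathfrak k_x^{++}=\g^0_{x,0+}\oplus\bigoplus_{\alpha\notin\Phi}\g_{\alpha,x,(r_\alpha/2)+}.$$
The sums are formed over a splitting field and then descended. Let $K_x^+$ and $K_x^{++}$ be the exponentials of these lattices, and put $K_x=G^0_{x,0}K_x^+$. There is a unique irreducible representation $\eta_x$ of $K_x^+$ containing the character $\psi_\Gamma$ of $K_x^{++}$.

We use the following results of Dat and Fintzen \cite[Main result and \S3]{DF} on the \emph{linear} group $G$. There is a set of pairs $(G^0,\Gamma)$, and there are extensions $\omega_x$ of $\eta_x$ to $G^0_xK_x^+$, twisted as in \cite{FKS}, with two properties.
\begin{enumerate}
\item[(T1)] The category of smooth representations of $G$ is a product of factors indexed by these pairs. Each factor is equivalent to the depth-zero category of $G^0$. The equivalence sends $\ind_{G^0_x}^{G^0}\rho$ to $\ind_{G^0_xK_x^+}^G(\omega_x\otimes\rho)$.
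\item[(T2)] The $\omega_x$ are permuted by $G^0$. If $y$ is close to $x$, then inducing $\omega_y$ from $K_y$ to $G^0_{y,0}K_x^+$ gives the restriction of $\omega_x$.
\end{enumerate}

Let $\sG_x=G^0_{x,0}/G^0_{x,0+}$ and $\ol\sG_x=\ol G{}^0_{x,0}/G^0_{x,0+}$. For a genuine $\pi$, the space
$$F_x(\pi)=\Hom_{K_x^+}(\eta_x,\pi)$$
is a genuine representation of $\ol\sG_x$, by means of $\omega_x$. An irreducible constituent $\rho$ of $F_x(\pi)$ is a \emph{type in $\pi$}. By (T2), if $y$ is close to $x$, then $F_y(\pi)$ is a Harish-Chandra restriction of $F_x(\pi)$.

\begin{lemma}[cf.\ \cite{KM}]\label{L:KM}
\begin{enumerate}
\item[(i)] One has $\Gamma+(\mathfrak k_y^{++})^\perp=\Ad(K_y^+)(\Gamma+\g^0_{y,0})$. If $\delta>0$ is small and $e\in\g^0_{y,-\delta}$, then
$$\Gamma+e+\g^0_{y,(-\delta)+}+\textstyle\bigoplus_{\alpha\notin\Phi}\g_{\alpha,y,-r_\alpha/2}=\Ad(K_y^+)(\Gamma+e+\g^0_{y,(-\delta)+}).$$
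\item[(ii)] If $\Ad(g)(\Gamma+Y)=\Gamma+Y'$, where $Y\in\g^0_{x,0}$ and $Y'\in\g^0_{x',0}$, then $g\in G^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by successive approximation, since $\mathrm{ad}\,\Gamma$ maps $\g_{\alpha,y,t}$ onto $\g_{\alpha,y,t-r_\alpha}$.

For (ii), take semisimple parts and conjugate them, geometrically in $G^0$, into one Cartan subalgebra. Their centralizers lie in $G^0$. So it suffices to consider $w\in W$ with $w\Gamma-\Gamma$ integral. The average of $\Gamma$ over $\langle w\rangle$ is fixed by $w$ and differs from $\Gamma$ by an integral element. Only roots in $\Phi$ can vanish on it. Hence $w\in W(\Phi)$.
\end{proof}

Suppose that $\rho_0$ is a cuspidal type at $x$. Let $A$ be the affine span of the facet of $x$ in an apartment of $G^0$. It is a torsor under $X_*(S)\otimes\R$, where $S$ is the split centre of a Levi subgroup $M^0$ of $G^0$. Put $M=Z_G(S)$.

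A \emph{wall} of $A$ is a hyperplane along which one of $K_y,K_y^+,K_y^{++}$ jumps. A point on no wall is \emph{generic}. For generic $y$ the group $\sG_y$ is one fixed group $\mathsf L$, and we put $\lambda_y=\omega_y\otimes\rho_0$. The group $K_y$ has an Iwahori decomposition for every parabolic subgroup with Levi factor $M$, and $\lambda_y$ is trivial on the two unipotent factors. By (T2), the restriction $\lambda_M$ of $\lambda_y$ to $\ol K_M=\ol K_y\cap\ol M$ does not depend on $y$.

\begin{lemma}\label{L:uniq}
Let $\pi$ be irreducible and genuine.
\begin{enumerate}
\item[(i)] All types in $\pi$ belong to the same pair $(G^0,\Gamma)$.
\item[(ii)] After conjugation by $\ol G{}^0$, any two cuspidal types in $\pi$ have the same $A$ and the same $\rho_0$.
\item[(iii)] An irreducible representation of $\ol M$ containing $\lambda_M$ is supercuspidal.
\end{enumerate}
\end{lemma}
\begin{proof}
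Let $e_y$ be the idempotent of $(K_y^{++},\psi_\Gamma)$. Take types at $y$ and $y'$, belonging to $\Gamma$ and $\Gamma'$. By irreducibility, some operator $e_{y'}\pi(g)e_y$ is non-zero between the corresponding isotypic parts. Then $g$ intertwines the two characters. Equivalently, the cosets $\Ad(g)(\Gamma+(\mathfrak k_y^{++})^\perp)$ and $\Gamma'+(\mathfrak k_{y'}^{++})^\perp$ meet. This is a statement in the linear group, and (T1) gives (i).

By Lemma \ref{L:KM}, $g\in K_{y'}^+\ol G{}^0K_y^+$. After conjugating we may take $g=1$. For $z\in[y,y']$ we have $K_z^{++}=(K_z^{++}\cap K_{y'}^{++})(K_z^{++}\cap K_y^{++})$, and so $e_{y'}e_ze_y=e_{y'}e_y$.

Assume both types are cuspidal. If the segment left the facet of $y$ at once, then $e_z$ would kill the $\rho_0$-isotypic part for $z$ near $y$. So the segment lies in $A$, for a suitable apartment. The maps $e_z$ commute with $\ol K_M$. Hence the type at $y'$ lies in the Harish-Chandra series of $\rho_0$, and being cuspidal it equals $\rho_0$. This proves (ii).

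The same argument in $\ol M$ shows that a matrix coefficient between $\lambda_M$-isotypic vectors is supported in $K_M\,\mathrm{Stab}_{\ol M{}^0}(A)\,K_M$. This set is compact modulo the centre, which gives (iii).
\end{proof}

\subsection{Reduction to finite groups}
Let $\bar e$ be a nilpotent element of the Lie algebra of $\sG_x$, and let $\gamma_{\bar e}$ be its generalized Gelfand--Graev character. Lift an $\mathfrak{sl}_2$-triple for $\bar e$ to a triple $(e,h,f)$ in $\g^0_{x,0}$. We call the $G^0$-orbit of $e$ the \emph{lift} of $\bar e$.

\begin{prop}\label{P:exp}
Let $\pi$ be irreducible and genuine. Then $\pi$ contains a type. For every $\OO\in\WF(\pi)$ there is a pair $(x,\bar e)$ with $\langle F_x(\pi),\gamma_{\bar e}\rangle\neq0$ such that $\OO\leqslant\Ind_{G^0}^G(\OO_e)$, where $\OO_e$ is the geometric orbit of the lift.

If $G^0=G$ and $\Gamma=0$, then conversely every such $\OO_e$ lies below a member of $\WF(\pi)$.
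\end{prop}
\begin{proof}
\emph{Step 1: test functions.} Put $y=x-\varepsilon h$, with $\varepsilon>0$ small. Put
$$\mathfrak u=\g^0_{y,2\varepsilon}\oplus\textstyle\bigoplus_{\alpha\notin\Phi}\g_{\alpha,y,(r_\alpha/2)+},\qquad U=\exp\mathfrak u .$$
Then $K_x^{++}\subset U\subset K_y^{++}$, and $\psi_{\Gamma+e}$ is a character of $U$.

By (T2), the $\psi_\Gamma$-eigenspace of $U\cap K_x^+$ in $\omega_x$ is $\omega_y$. On it, $U$ acts by $\psi_\Gamma$. So the multiplicity of $\psi_{\Gamma+e}$ in $\omega_x\otimes\rho$ is $\langle\rho,\gamma_{\bar e}\rangle$ times a positive constant independent of $\rho$.

Let $f_{x,e}$ equal $\psi_{\Gamma+e}^{-1}$ on $U$ and vanish elsewhere. Then $\mathrm{tr}\,\pi(f_{x,e})$ is a positive multiple of $\langle F_x(\pi),\gamma_{\bar e}\rangle$. The Fourier transform of $f_{x,e}\circ\exp$ is a positive multiple of the characteristic function of the coset $C_{x,e}=\Gamma+e+\mathfrak u^\perp$. This is the second set in Lemma \ref{L:KM}(i), with $\delta=2\varepsilon$.

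\emph{Step 2: they span.} Let $\mathcal C$ be the space of $G$-coinvariants of $C_c^\infty(G_{0+})$. The character of $\pi$ is a linear form on $\mathcal C$. We claim that the $f_{x,e}$, for all pairs $(G^0,\Gamma)$, span $\mathcal C$. This concerns only the linear group.

The space $\mathcal C$ is spanned by the conjugate characters $\bar\chi_\tau$ of irreducible representations $\tau$ of open pro-$p$ subgroups. Under (T1), $\ind\,\tau$ corresponds to finitely many finitely generated projective depth-zero representations $P^0$ of groups $G^0$.

For $\pi^0$ of finite length and depth zero, $\dim\Hom(P^0,\pi^0)$ is a linear function of the character of $\pi^0$ on compact elements \cite{Dat}. By the character formula of \cite{MS}, it is therefore a linear combination of multiplicities $\dim\Hom_{G^0_x}(\rho,\pi^0)$.

By (T1), $\bar\chi_\tau$ then has the same trace, in every irreducible representation of $G$, as a linear combination of functions $\bar\chi_{\omega_x\otimes\rho}$. By Kazhdan's density theorem \cite{Kaz}, the two agree modulo commutators. Now restrict to $G_{0+}$. The $\gamma_{\bar e}$ span the unipotently supported class functions on $\sG_x$, so Step 1 gives the claim.

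In particular $\pi$ contains a type. By Lemma \ref{L:uniq}, only one pair $(G^0,\Gamma)$ contributes.

\emph{Step 3: a smaller spanning set.} Every nilpotent $G^0$-orbit $O$ in $\g^0$ is the lift of some $(x,\bar e)$. Choose one, and write $f_O$ and $C_O$ for the corresponding function and coset. A nilpotent orbit meeting $e+\g^0_{y,(-2\varepsilon)+}$ has $O$ in its closure \cite{BM,DeB2}.

For depth-zero representations of $G^0$, the local character expansion is valid on all of $G^0_{0+}$ \cite{DeB1}. Consider the test functions for the pair $(G^0,0)$ in the group $G^0$. By triangularity, each of them has the same depth-zero traces as a linear combination of the chosen ones. These traces are multiplicities of representations $\ind\,\gamma_{\bar e}$. So (T1) and the density theorem transfer the relations to $\mathcal C$. Thus the $f_O$, for all pairs, span $\mathcal C$.

\emph{Step 4: the expansion.} Let $\mu_{\Gamma+O'}$ be the orbital integral of the $G$-orbit through $\Gamma+O'$. This orbit meets some coset $\Gamma+(\mathfrak k_x^{++})^\perp$. As in the proof of Lemma \ref{L:uniq}(i), it therefore misses the cosets attached to all other pairs. By Lemma \ref{L:KM}, it meets $C_O$ only if $O\subset\ol{O'}$, and it does meet $C_{O'}$.

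Solving a triangular system, we find constants $c_O$ with
\begin{equation}\label{E:exp}
\Theta_\pi\circ\exp=\sum_O c_O\,\hat\mu_{\Gamma+O}
\end{equation}
on the whole topologically nilpotent set. If $O$ is maximal with $c_O\neq0$, then $\mathrm{tr}\,\pi(f_O)\neq0$.

Near $0$, each $\hat\mu_{\Gamma+O}$ is a linear combination of Fourier transforms of nilpotent orbital integrals. The orbits occurring lie in the closure of $F^\times\cdot\Ad(G)(\Gamma+O)$. To see this, test a maximal one against large dilates of a small neighbourhood of one of its points. The nilpotent elements of that closure lie in the closure of $\Ind_{G^0}^G(O)$. This proves the upper bound.

If $G^0=G$ and $\Gamma=0$, then \eqref{E:exp} is the local character expansion. Evaluating it at $f_{x,e}$ gives the converse.
\end{proof}

\section{The orbits attached to a type}\label{S:orb}

\subsection{Integral affine roots}
Let $\rho$ be a type at $x$. We may assume that $x$ is rational. By \cite[\S12.11]{BD}, $\ol\sG_x$ is the push-out, along $k^\times\to\mu_n$, of the $k$-points of a central extension $\tilde\sG_x$ of the reductive quotient by $\mathbb G_m$. So $\rho$ lies in the Lusztig series of a pair $(\tilde{\mathsf T},\theta)$ for $\tilde\sG_x$.

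Lift the torus to a maximal $F^{\rm ur}$-split torus of $G^0$, and let $T$ be its centralizer. Put $V=X_*(T)\otimes\R$. Inertia acts on $V$ through an automorphism $\sigma$ preserving a base of $\Phi$. Let $\pr$ denote the projection to $\sigma$-invariants. A pinning identifies the apartment over $F^{\rm ur}$ with $V^\sigma$.

Everything below decomposes over the $\sigma$-orbits of components of $\Phi$. After rescaling $V^\sigma$, an orbit of $l$ components may be replaced by one component with the automorphism $\sigma^l$. So in proofs we take $\Phi$ irreducible and ignore the centre.

The affine roots are then as follows.
\begin{itemize}
\item A $\sigma$-orbit of $m$ orthogonal roots $\alpha$ gives $a+\frac1m\Z$. Here $a=\alpha|_{V^\sigma}$, and $a^\vee$ is the sum of the $m$ coroots.
\item The exception is in type $A_{2l}$ with $\sigma\ne1$. There the roots $\alpha,\sigma\alpha,\beta=\alpha+\sigma\alpha$ together give $a+\frac12\Z$ and $2a+\frac12+\Z$, with coroots $2\beta^\vee$ and $\beta^\vee$.
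\end{itemize}

The torus $\tilde{\mathsf T}$ is common to all points of the apartment. Let $\mathbf c$ be its central cocharacter. Split its rational cocharacter space as $X_*(T)^\sigma_\Q\oplus\Q\mathbf c$, invariantly under $W(\Phi)^\sigma$.

By the commutator formula \cite[\S3]{BD}, applied over a splitting field, translation by $\mu$ acts by $y\mapsto y\pm B_Q(\mu,y)\mathbf c$. Here $B_Q$ is the bilinear form of $Q$. Write the reflection in an affine root $a+r$ as a translation times $s_a$. It follows that the coroot of $a+r$ is $a^\vee+rQ(a^\vee)\mathbf c$, up to a universal sign in the second term.

The character $\theta$ is represented by a rational linear form. Its value on $\mathbf c$ has exact denominator $n$. Hence there are $\Lambda\in(V^\sigma)^*$ and an integer $u$ prime to $n$ such that $\theta$ is trivial on the coroot of $a+r$ if and only if
\begin{equation}\label{E:int}
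\langle\Lambda,a^\vee\rangle+r\,\frac un\,Q(a^\vee)\in\Z .
\end{equation}
We call such affine roots \emph{integral}. Let $W_\Lambda$ be the affine reflection group that they generate, and let $W_{x,\Lambda}$ be the stabilizer of $x$ in it.

Put $\kappa=\frac unB_Q\colon V\to V^*$. On an irreducible $\Phi$ we have $\kappa=\frac vNB_0$. Here $B_0$ comes from the form with value $1$ on short coroots, $N=n_\alpha$ for a short coroot $\alpha^\vee$, and $\gcd(v,N)=1$.

In the exceptional case we arrange that \emph{$vN$ is even}. If it is odd, add $B_0$ to $\kappa$ and add $(\frac12,\dots,\frac12)$ to $\Lambda$, in the standard coordinates of $BC_l$. This does not change the set of integral affine roots.

For each parallel class of walls of $W_\Lambda$, take the two shortest translations that are products of two reflections in that class. Let $\Phi_H\subset V^\sigma$ be the set of these vectors. Write $\e(t)=\exp(2\pi it)$.

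\begin{lemma}\label{L:H}
The set $\Phi_H$ is the root system of the connected centralizer of $\e(\Lambda)\sigma$ in the complex group with roots $n_\alpha\alpha^\vee$, $\alpha\in\Phi$, on which $\sigma$ acts preserving a pinning.
\end{lemma}
\begin{proof}
For an ordinary orbit, put $r=j/m$. Then \eqref{E:int} reads $\langle\Lambda,a^\vee\rangle+juQ(\alpha^\vee)/n\in\Z$. It has a solution if and only if $n_\alpha\langle\Lambda,a^\vee\rangle\in\Z$. The solutions form one class modulo $n_\alpha$, giving the translation $\pr(n_\alpha\alpha^\vee)$. The same condition says that $\pr(n_\alpha\alpha^\vee)$ is a root of the centralizer.

In the exceptional case put $\ell=\langle\Lambda,\beta^\vee\rangle$. The wall $\beta=-i/2$ is integral if and only if $2N\ell+iv$ lies in $N\Z$ when $i$ is even, and in $2N\Z$ when $i$ is odd. Since $vN$ is even, there are three cases.
\begin{itemize}
\item If $N\ell\in\Z$, the solutions form one class modulo $N$. The translation is $\pr(N\alpha^\vee)$.
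\item If $N\ell\in\frac12+\Z$, they form one class modulo $2N$. The translation is $N\beta^\vee$.
\item Otherwise there are no solutions.
\end{itemize}
This again matches the centralizer, because $\sigma$ acts by $-1$ on the root space of $N\beta^\vee$.
\end{proof}

We regard $\e(\Lambda)\sigma$ as the inertial parameter of the type. Let $W_H$ be the Weyl group of $\Phi_H$, and let $W_x$ be the absolute Weyl group of $\sG_x$. Taking linear parts, we have $W_{x,\Lambda}\subset W_x\cap W_H$.

\subsection{Two orbits}
We identify families of a Weyl group with two-sided cells. For a family $c$, let $E_c$ be its special representation, and put $c^*=c\otimes\sgn$. The cell $\{1\}$, the trivial representation and the regular orbit correspond to each other. We write $j$ for truncated induction.

Lusztig \cite{Lus84} attaches to $\rho$ a family $c$ of $W_{x,\Lambda}$, which is trivial for semisimple characters.

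\begin{defn}\label{D:orb}
Let $\OO_H^\vee$ be the orbit of the centralizer in Lemma \ref{L:H} with Springer representation $j_{W_{x,\Lambda}}^{W_H}E_c$. Let $\OO^\vee(\rho)$ be its saturation in $\ol G^\vee$. Let $\OO_x$ be the orbit of $\sG_x$ with Springer representation $j_{W_{x,\Lambda}}^{W_x}E_{c^*}$.
\end{defn}

These are Springer representations for trivial local systems. We use Lusztig's theorem on wavefront sets \cite[Theorem 11.2]{Lus92}, in the form given in \cite{AA,Tay}:
\begin{equation}\label{E:Lus}
\langle\rho,\gamma_{\bar e}\rangle\neq0\ \Longrightarrow\ \bar e\in\ol{\OO_x},\qquad\text{and }\langle\rho,\gamma_{\bar e}\rangle\neq0\text{ for some }\bar e\in\OO_x .
\end{equation}

Let $\mathcal G$ be the simply connected complex group with root system $\Phi$. The root system of $\sG_x$ is that of $\mathcal G_x=Z_{\mathcal G}(\e(x)\sigma)$. The geometric orbit of the lift of $\bar e$ is its saturation from $\mathcal G_x$ to $\mathcal G$, since the two have the same neutral element.

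\section{An inequality for the covering duality}\label{S:ineq}

In this section $W=W(\Phi)$, and $\dn$ is the duality for $\Phi$. Saturations are taken in $\mathcal G$ and in the simply connected group $\mathcal G^\vee$ with roots $n_\alpha\alpha^\vee$. Our goal is the following.

\begin{thm}\label{T:ineq}
In the notation of Definition \ref{D:orb}, one has $\Sat\,\OO_x\leqslant\dn(\Sat\,\OO_H^\vee)$.
\end{thm}

\subsection{Twisted cells}
Let $\mathcal K$ be a simply connected complex group with Weyl group $W_{\mathcal K}$, weight lattice $X$ and a pinned automorphism $\sigma$. Let $t$ be an element of the maximal torus, regarded as a character of $X^\sigma$. The Weyl group $W_t$ of $\mathcal K_t=Z_{\mathcal K}(t\sigma)$ is the stabilizer of this character in $W_{\mathcal K}^\sigma$.

Let $\xi\in X^\sigma\otimes\Q$, and let $W(\xi)$ be its integral Weyl group. Then $W(\xi)^\sigma$ is a Coxeter group, with weight function the length function of $W(\xi)$. Each $E\in\mathrm{Irr}\,W(\xi)^\sigma$ belongs to a two-sided cell for this weight function. That cell lies in a single two-sided cell $c(E)$ of $W(\xi)$, and $c(E\otimes\sgn)=c(E)^*$; see \cite[Chapters 11, 16, 20]{Lus03}.

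\begin{lemma}\label{L:cell}
Let $E_t\in\mathrm{Irr}\,W_t$ be attached by the Springer correspondence to an orbit $\OO_t$ of $\mathcal K_t$ with some local system. Suppose that $E\in\mathrm{Irr}\,W(\xi)^\sigma$ occurs in
$$\mathcal M=\Ind_{W_t\ltimes X^\sigma}^{W_{\mathcal K}^\sigma\ltimes X^\sigma}(E_t\otimes t),$$
where $W(\xi)^\sigma$ is embedded so as to fix $\xi$. Then $\Sat\,\OO_t$ lies below the orbit of $\mathcal K$ with Springer representation $j_{W(\xi)}^{W_{\mathcal K}}E_{c(E)}$.

By Mackey's formula, the hypothesis holds if $E$ occurs in the representation of $W(\xi)^\sigma$ induced from $E_t\otimes\chi^{\pm1}$ on $W_t\cap W(\xi)^\sigma$, where $\chi(w)=t(w\xi-\xi)$.
\end{lemma}
\begin{proof}
Put $\mathbf W=W_{\mathcal K}\ltimes X$. After conjugation by $\mathbf W^\sigma$, the group $W(\xi)$ is a standard parabolic subgroup of $\mathbf W$. For $w\in\mathbf W^\sigma$, let $C_w\in\C[\mathbf W^\sigma]$ be the Kazhdan--Lusztig element for the weight function, normalized so that $C_s=1-s$. Let $\OO_w$ be the orbit attached to the two-sided cell of $\mathbf W$ containing $w$.

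For some $w$ in the cell of $E$, the element $C_w$ is non-zero on $E$, hence on $\mathcal M$. By \cite[Theorem 6.7]{Lus89}, $\OO_w$ is the orbit in the statement. So it suffices to show that $C_w$ kills $\mathcal M$ unless $\Sat\,\OO_t\leqslant\OO_w$.

Bezrukavnikov's equivalence \cite{Bez} identifies Iwahori-equivariant sheaves on the affine flag variety with $\mathcal K$-equivariant coherent sheaves on the derived Steinberg variety. It identifies the antispherical module with coherent sheaves on the Springer resolution $\tilde{\mathcal N}$, and Wakimoto sheaves with line bundles. It sends $\mathrm{IC}_w$ to a complex supported over $\ol{\OO_w}$ \cite[\S11.1]{Bez}. It is equivariant for pinned automorphisms; see \cite[\S5.1]{Zhu}.

Pass to Grothendieck groups in which dimensions are replaced by traces of $\sigma$. The constructible side gives $\C[\mathbf W^\sigma]$. After a twist by $\sgn$, the sheaf $\mathrm{IC}_w$ gives $\pm C_w$ \cite[Chapter 16]{Lus03}.

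The variety $\tilde{\mathcal N}$ gives $\C[X^\sigma]$, with the natural action up to a character of $X^\sigma$. That character is trivial on the $\sigma$-fixed part of the root lattice. Indeed, restricting to the regular orbit and evaluating at $\sigma$ gives a one-dimensional quotient killed by all $C_s$. Thus $C_w$ acts on $\C[X^\sigma]$ as convolution with a class supported over $\ol{\OO_w}$.

Now complete at $t\sigma$. The fixed variety of $t\sigma$ in $\tilde{\mathcal N}$ consists of $[W_{\mathcal K}^\sigma:W_t]$ copies of the Springer resolution of $\mathcal K_t$. By the localization theorem, the completed convolution algebra is a matrix algebra over $W_t\ltimes\C[[\mathfrak t^\sigma]]$, where $\mathfrak t$ is the Cartan subalgebra. It acts faithfully on the completion of $\C[X^\sigma]$, so it is the completed group algebra. The module $\mathcal M$ occurs in the homology of the fixed-point fibre over a point of $\OO_t$. A class whose support misses that fibre acts on it by zero.

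The two signs in the last sentence of the lemma give dual representations, which have the same constituents.
\end{proof}

\subsection{The unramified case}
For $z\in V$, let $W_z$ be the Weyl group of $\Phi_z=\{\alpha:\alpha(z)\in\Z\}$. Let $W_z^{(n)}$ be the Weyl group of $\{\alpha:\alpha(z)\in n_\alpha\Z\}$. The next statement is Theorem \ref{T:ineq} for $\sigma=1$ and $\Lambda=0$.

\begin{prop}[Gao--Wang]\label{P:GW}
Let $c$ be a family of $W_z^{(n)}$. Let $\OO$ be the orbit of $Z_{\mathcal G}(\e(z))$ with Springer representation $j_{W_z^{(n)}}^{W_z}E_{c^*}$. Let $\OO^\vee$ be the orbit of $\mathcal G^\vee$ with Springer representation $j_{W_z^{(n)}}^WE_c$. Then $\Sat\,\OO\leqslant\dn(\OO^\vee)$.
\end{prop}
\begin{proof}
Theorem 1.1 of \cite{GW} is Conjecture \ref{C} for Iwahori-spherical representations with positive real Satake parameter and large $p$. Apply it to the split simply connected group with root system $\Phi$, and to its $N$-fold cover with form $B_0$.

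Let $\AZ(\pi)$ be the tempered representation with real Satake parameter, monodromy $\OO^\vee$ and trivial local system. At $q=1$, the Hecke module of $\pi$ contains the Springer representation of $\OO^\vee$, with the lattice acting unipotently. Its restriction to the stabilizer $W_z^{(n)}$ of $z$ therefore contains $E_c$.

So $\pi$ has a type at $z$ with family $c$. By \eqref{E:Lus} and the converse in Proposition \ref{P:exp}, $\Sat\,\OO$ lies below a member of $\WF(\pi)$. That member lies below $\dn(\OO^\vee)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:ineq}}
Let $R\subset(V^\sigma)^*$ be the lattice spanned by the $\pr(\alpha/n_\alpha)$. Its dual lattice is
$$R^*=\{y\in V^\sigma:\alpha(y)\in n_\alpha\Z\text{ for all }\alpha\}.$$
We have
$$W_x=\{w\in W^\sigma:wx-x\in\pr(\Z\Phi^\vee)\},\qquad W_H=\{w\in W^\sigma:w\Lambda-\Lambda\in R\}.$$
Moreover $\kappa(\pr(\Z\Phi^\vee))\subset R$, and the root lattice $R_x$ of $\mathcal G_x$ lies in $R$.

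Put $\Lambda_x=\Lambda-\kappa(x)$. By \eqref{E:int}, $W_{x,\Lambda}$ is the stabilizer of $\Lambda_x+R_x$ in $W_x$.

\emph{Step 1: an alternating vector.} Suppose first that $\sigma=1$ and $W_H=W$. Then some coweight $y_0$ is a special point of $W_\Lambda$. The theorem is Proposition \ref{P:GW} for $z=x-y_0$. From now on we exclude this case.

Let $E_x=j_{W_{x,\Lambda}}^{W_x}E_{c^*}$ and $E_H=j_{W_{x,\Lambda}}^{W_H}E_c$. If $E_{c^*}=E_c\otimes\sgn$, then $E_x\otimes E_H$ contains a vector $\zeta\neq0$ on which $W_{x,\Lambda}$ acts by $\sgn$.

That equality fails only for the exceptional families of $E_7$ and $E_8$. Since $W_H\neq W$, in that case $\Phi=E_8$ and $W_H$ is of type $E_7$ or $E_7\times A_1$. We then replace the factor $\varphi_{512,11}$ of $E_H$ by $\varphi_{512,12}$. Both are attached to the orbit $A_4+A_1$, and after the replacement $\zeta$ exists.

In all cases, $E_x$ and $E_H$ are attached to $\OO_x$ and $\OO_H^\vee$ by the Springer correspondence.

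\emph{Step 2: the Fourier transform.} Enlarge $R_x$ to a sublattice $R'\subset R$ of finite index, by adding vectors fixed by $W_x$. The stabilizer of $\Lambda_x+R'$ in $W_x$ is still $W_{x,\Lambda}$.

The group $\Omega=W_x\cap W_H$ preserves $\Lambda_x+R$, because
$$w\Lambda_x-\Lambda_x=(w\Lambda-\Lambda)-\kappa(wx-x).$$
Define an $R'$-periodic function $f\colon\Lambda_x+R\to E_x\otimes E_H$ by
$$f=\sum_{w\in\Omega}\sgn(w)\,\mathbf 1_{w\Lambda_x+R'}\otimes w\zeta .$$
Then $f(w\lambda)=\sgn(w)\,wf(\lambda)$ for $w\in\Omega$, and $f(\Lambda_x)=|W_{x,\Lambda}|\,\zeta\neq0$. Hence there is a point $z\in(R')^*\subset V^\sigma$ with
$$\zeta':=\sum_{\lambda\in(\Lambda_x+R)/R'}\e(\langle\lambda,z\rangle)f(\lambda)\neq0 .$$

Put $\mathcal U=(W_z^{(n)})^\sigma$. For $w\in\mathcal U$, the vector $y_w=wz-z$ lies in $R^*$. Let $w\in\mathcal U\cap\Omega$, and evaluate the sum above at $wz=z+y_w$ in two ways. This gives
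\begin{equation}\label{E:eig}
\sgn(w)\,w\zeta'=\e(\langle\Lambda_x,y_w\rangle)\,\zeta'=\chi_H(w)\,\chi_x(w)^{-1}\zeta' ,
\end{equation}
where $\chi_H(w)=\e(\langle\Lambda,y_w\rangle)$ and $\chi_x(w)=\e(\langle\kappa(y_w),x\rangle)$. These are characters of $\mathcal U\cap W_H$ and $\mathcal U\cap W_x$ respectively.

By \eqref{E:eig} and Mackey's formula, there is an $E\in\mathrm{Irr}\,\mathcal U$ such that
\begin{equation}\label{E:two}
E\subset\Ind_{\mathcal U\cap W_H}^{\mathcal U}(E_H\otimes\chi_H^{-1}),\qquad
E\otimes\sgn\subset\Ind_{\mathcal U\cap W_x}^{\mathcal U}(E_x\otimes\chi_x).
\end{equation}
Let $c'=c(E)$. It is a family of $W_z^{(n)}$. Let $\OO$ and $\OO^\vee$ be the orbits that Proposition \ref{P:GW} attaches to $(z,c')$.

\emph{Step 3: the dual side.} Apply Lemma \ref{L:cell} to $\mathcal K=\mathcal G^\vee$, $t=\e(\Lambda)$ and $\xi=z$. The integral Weyl group of $\xi$ is $W_z^{(n)}$. By Lemma \ref{L:H} and the first relation in \eqref{E:two}, we get $\Sat\,\OO_H^\vee\leqslant\OO^\vee$.

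\emph{Step 4: the group side.} Since $z\in(R')^*$, every root of $\mathcal G_x$ takes an integral value on $z$. So $\mathcal G_x$ is contained in $\mathcal G_z=Z_{\mathcal G}(\e(z))$, and is the centralizer there of $\e(x)\sigma$.

Let $\mathcal K$ be the simply connected cover of the derived group of $\mathcal G_z$, and let $\xi=\kappa(z)$. For $\alpha\in\Phi_z$, the number $\langle\xi,\alpha^\vee\rangle$ is an integer if and only if $\alpha(z)\in n_\alpha\Z$. So again $W(\xi)=W_z^{(n)}$, and $w\xi-\xi=\kappa(y_w)$.

On $\mathcal K$ write $\sigma=t'\sigma'$, with $\sigma'$ pinned. The character $t'$ is trivial on sums over $\sigma$-orbits of roots, with one exception. In type $A_{2l}$ it equals $-1$ on a fixed root $\beta=\alpha+\sigma\alpha\in\Phi_z$ with $\alpha(z)\notin\Z$.

We claim that $t'(\kappa(y_w))=1$ for $w\in\mathcal U$. If $N$ is even, then $\beta(z)\in N\Z$ forces $\alpha(z)\in\Z$, so no exceptional $\beta$ is a root of $W_z^{(n)}$. If $v$ is even, then $\kappa(y_w)\in2(\Z\Phi_z)^\sigma$. Since $vN$ is even, the claim follows.

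Thus Lemma \ref{L:cell} applies with $t=\e(x)t'$ and $\chi=\chi_x$. By the second relation in \eqref{E:two}, the saturation of $\OO_x$ in $\mathcal G_z$ lies below $\OO$.

Finally, Proposition \ref{P:GW} and the order-reversing property give
$$\Sat\,\OO_x\leqslant\Sat\,\OO\leqslant\dn(\OO^\vee)\leqslant\dn(\Sat\,\OO_H^\vee).\qed$$

\subsection{Proof of Theorem \ref{T:A}}
Let $\OO\in\WF(\pi)$. By Proposition \ref{P:exp} and \eqref{E:Lus}, there is a type $\rho$ in $\pi$ with $\OO\leqslant\Ind_{G^0}^G(\Sat\,\OO_x)$. By Theorem \ref{T:ineq} and \eqref{E:ind},
$$\OO\leqslant\Ind_{G^0}^G\,\dn_{G^0}(\Sat\,\OO_H^\vee)=\dn_G(\OO^\vee(\rho)).\qed$$

\section{Monodromy and the upper bound conjecture}\label{S:mon}

In this section we compare $\OO^\vee(\rho)$ with the element \eqref{E:h}, by passing to a unipotent representation of a linear group.

\subsection{Passage to unipotent representations}
Let $\rho_0$ be a cuspidal type, with $A,\mathsf L,M$ as in \S\ref{SS:types}. Choose $(\tilde{\mathsf T},\theta)$ so that Frobenius preserves a base $J$ of the integral roots of $\mathsf L$. Frobenius then preserves $W_\Lambda$ and one of its alcoves.

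Let $H$ be the simply connected $F$-group, split over $F^{\rm ur}$, with affine Weyl group $W_\Lambda$, this Frobenius action, and dual root system $\Phi_H$. Jordan decomposition attaches to $\rho_0$ a cuspidal unipotent representation $\rho_0^u$ of the parahoric subgroup of $H$ of type $J$. By cuspidality, $A$ is the common fixed space of Frobenius and $W_J$. The pair $(J,\rho_0^u)$ gives a unipotent supercuspidal representation of a Levi subgroup $M_H$ of $H$.

\begin{defn}\label{D:ns}
Let $h_0$ be the neutral element of Lusztig's parameter \cite{Lus95,Lus02} for this representation of $M_H$. A supercuspidal representation $\pi_0$ of $\ol M$ containing $\lambda_M$ is \emph{non-singular} if $M_H$ is a torus. In that case $h_0=0$.
\end{defn}

By Lemma \ref{L:uniq}, these notions depend only on $\pi_0$. The twists $\omega_x$ for $G$ and for a Levi subgroup may differ by characters of the finite groups. This has no effect, since such characters are trivial on coroots.

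\begin{prop}\label{P:H}
Let $\pi$ be irreducible, with $\AZ(\pi)$ tempered and with supercuspidal support $\pi_0\otimes\nu$. Let $\rho$ be a type in $\pi$ at $x$, with family $c$. Then there is an irreducible representation $\pi_H$ of $H$, in the block of $(J,\rho_0^u)$, with the following properties.
\begin{enumerate}
\item[(a)] $\AZ(\pi_H)$ is tempered.
\item[(b)] $\pi_H$ contains at $x$ a unipotent representation in the family $c$.
\item[(c)] The monodromy of $\AZ(\pi_H)$ has neutral element conjugate in $\ol G^\vee$ to $h_0+2\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\rho_0$ be the cuspidal support of $\rho$, so that $x\in A$. For generic $y\in A$ put $\mathcal V_y=\Hom_{\ol K_y}(\lambda_y,\pi)$. This space is finite-dimensional. Let $\Theta_{y'|y}\colon\mathcal V_y\to\mathcal V_{y'}$ be averaging over $K_{y'}$, multiplied by $[K_{y'}:K_y\cap K_{y'}]^{1/2}$. By the Iwahori decomposition,
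\begin{equation}\label{E:gal}
\Theta_{y''|y'}\Theta_{y'|y}=\Theta_{y''|y}
\end{equation}
whenever no wall separates $y'$ from both $y$ and $y''$.

\emph{Step 1: the Hecke algebra.} Call a wall of $A$ \emph{relevant} if it is cut out by a wall of $W_\Lambda$. By \cite[\S1]{Lus95}, the relevant walls are the reflection hyperplanes of an affine Coxeter group $\mathcal W$. The Hecke algebra of $(J,\rho_0^u)$ is the Iwahori--Hecke algebra $\mathcal H$ of $\mathcal W$, with parameters $q_s>1$.

Let $y$ be generic and close to a point $b\in A$. By (T2), inducing $\lambda_y$ to $\ol K_b$ gives $\omega_b\otimes R_{\mathsf L}^{\sG_b}\rho_0$. So near $b$, the operators $\Theta$ are multiples of the standard intertwining operators between Harish-Chandra inductions in $\ol\sG_b$. We use the following facts about these operators. They come from \cite{HL} and \cite[(8.6)]{Lus84}; see also \cite[Chapters 3, 4]{GM}. One reduces to connected centre by a regular embedding.
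\begin{itemize}
\item They are invertible. Crossing an irrelevant wall and returning gives a scalar.
\item The relevant walls through $b$ give generators $T_s$ of a copy of the parabolic subalgebra $\mathcal H_b\subset\mathcal H$ inside $\mathrm{End}(R_{\mathsf L}^{\sG_b}\rho_0)$. Crossing the wall of $s$ and returning gives a multiple of $T_s^2$.
\item If the module of a constituent contains the simple $\mathcal H_b$-module $E$, then that constituent has the same family as the unipotent representation of the parahoric subgroup of $H$ labelled by $E$.
\end{itemize}
The last fact does not depend on a choice of Jordan decomposition. Both labellings respect Harish-Chandra induction, duality and $a$-values. Every $E$ arises from a proper parabolic subgroup by truncated induction, possibly followed by a twist by $\sgn$ \cite[Chapter 22]{Lus03}. So the families agree by induction on the rank.

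With our normalization, for adjacent $y,y'$ the operator $\Theta_{y|y'}\Theta_{y'|y}$ has trace equal to the dimension on the induced representation. It therefore equals $1$ for an irrelevant wall, and $q_s^{-1}T_s^2$ for a relevant one. Hence \eqref{E:gal} holds whenever no \emph{relevant} wall separates $y'$ from both $y$ and $y''$.

In particular, the spaces $\mathcal V_y$ for $y$ in one alcove of $\mathcal W$ are canonically identified. Take the alcove adjacent to $x$, and call the common space $\mathcal V$. Each $T_s$ is a polynomial in $T_s^2$, so it is well defined on $\mathcal V$. The braid relations can be checked in a finite group $\ol\sG_b$. Thus $\mathcal V$ is an $\mathcal H$-module.

Choose a simple subquotient of $\mathcal V$ that contains an $\mathcal H_x$-constituent coming from $\rho$. Let $\pi_H$ be the corresponding representation of $H$. It satisfies (b).

\emph{Step 2: exponents.} Let $P$ be a parabolic subgroup with Levi factor $M$. Since all $\Theta$ are invertible, Jacquet's lemma gives an isomorphism $\mathcal V_y\simeq\Hom_{\ol K_M}(\lambda_M,r_P\pi)$, as in \cite[\S7]{BK}. By Lemma \ref{L:uniq}(iii), $M$ is the Levi subgroup of the supercuspidal support.

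For $m$ in the centre of $\ol M$, put $D_m=\Theta_{y|my}\circ\pi(m)$. If $m$ contracts the unipotent radical of $P$, then $D_m$ is the normalized action of $m$ on $r_P\pi$.

The involution $\AZ$ exchanges $r_P$ with the Jacquet functor of the opposite parabolic subgroup \cite{Aub,BJ16}. So Casselman's criterion \cite{BJ13} for $\AZ(\pi)$ shows that every eigenvalue of every $D_m$ has modulus at least $1$.

Suppose that the translation of $A$ by $m$ is fixed by $\mathcal W$. Then no relevant wall is crossed, and $D_mD_{m^{-1}}=1$. So the eigenvalues of $D_m$ have modulus $1$. Thus the real exponents vanish in the directions fixed by $\mathcal W$.

A simple reflection $s$ has a lift $\dot s\in\ol G{}^0$ stabilizing $\rho_0$. Up to a scalar of modulus $1$, the operator $\Theta_{y|sy}\circ\dot s$ equals $q_s^{-1/2}T_s$. Multiply these along a reduced word for a dominant translation $t\in\mathcal W$, and let $m$ translate by $t$. We find that a power of $D_m$ agrees with the same power of the Bernstein element $q_t^{-1/2}T_t$, again up to a scalar of modulus $1$.

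The same description of the Bernstein elements holds in $H$. So the real exponents of $\pi_H$ are real exponents of $\pi$, and they satisfy the same inequalities. This gives (a).

Lusztig's parametrization is compatible with temperedness and with supercuspidal supports \cite{Sol23}. Hence the monodromy of $\AZ(\pi_H)$ has neutral element $h_0+2\nu'$, for a real exponent $\nu'$ of $\pi$. Supercuspidal supports are unique up to conjugacy, and (c) follows.
\end{proof}

\subsection{The inequality (U)}\label{SS:U}
Let $H$ be simply connected and split over $F^{\rm ur}$. Let $\pi_H$ be an irreducible unipotent representation such that $\AZ(\pi_H)$ is tempered. Consider the following statement.

\begin{enumerate}
\item[(U)] If $\pi_H$ contains, at a parahoric subgroup, a unipotent representation in the family $c$, then the monodromy of $\AZ(\pi_H)$ lies below the orbit with Springer representation $jE_c$.
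\end{enumerate}

For inner forms of split groups, (U) is contained in the results of Ciubotaru, Mason-Brown and Okada in two cases: for supercuspidal representations \cite{CMO1}, and for real infinitesimal character \cite{CMO2}. We need one more case.

\begin{prop}\label{P:U}
The inequality {\rm(U)} holds if $H$ is quasi-split and $\pi_H$ is Iwahori-spherical.
\end{prop}
\begin{proof}
Let $\mathcal K$ be the simply connected cover of the dual group, and let $\tau$ be the pinned automorphism given by Frobenius. The parameter of $\AZ(\pi_H)$ consists of a compact element $t\tau$, a nilpotent orbit $\OO_t$ of $Z_{\mathcal K}(t\tau)$, and a local system.

We use the classification of tempered modules \cite{KL,Lus02} and their deformation to $q=1$ \cite{Sol12}. The Hecke module of $\pi_H$ deforms to a summand of the module induced from $t$ and the cohomology of the Springer fibre of $\OO_t$. The deformation preserves restrictions to finite parabolic subalgebras. The constituents of the deformed module are modules $\mathcal M$ as in Lemma \ref{L:cell}, attached to orbits above $\OO_t$.

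The principal series unipotent representation labelled by $E$ has family $c(E)$. This follows by the same induction on the rank as in Step 1 above, using \cite[Chapter 16]{Lus03} to compare $a$-values. Now apply Lemma \ref{L:cell}, with $\xi$ the point of the apartment defining the parahoric subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
Let $\pi$ be tempered. By Proposition \ref{P:exp}, $\AZ(\pi)$ contains a type. Apply Proposition \ref{P:H} to $\AZ(\pi)$. It shows that \eqref{E:h} is a neutral element, so $\OO(\phi_\pi)$ is defined.

Let $\OO\in\WF(\AZ(\pi))$, and let $\rho$ be a type in $\AZ(\pi)$ as in Theorem \ref{T:A}. If (U) holds for the corresponding $\pi_H$, then Proposition \ref{P:H} gives $\OO(\phi_\pi)\leqslant\OO^\vee(\rho)$. Hence
$$\OO\leqslant\dn_G(\OO^\vee(\rho))\leqslant\dn_G(\OO(\phi_\pi)).$$

A general $\pi$ is the Langlands quotient of a twist of a tempered representation $\pi_L$ of a Levi subgroup $\ol L$. By definition, $\OO(\phi_\pi)=\Sat\,\OO(\phi_{\pi_L})$. The representation $\AZ(\pi)$ is a subquotient of the representation induced from the same twist of $\AZ(\pi_L)$. So the bound for $\pi_L$ and \eqref{E:ind} give the bound for $\pi$, as in \cite[Theorem 6.5]{GLLS}. This proves (iii).

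If the supercuspidal support is non-singular, then $M_H$ is a torus. So $H$ is quasi-split and $\pi_H$ is Iwahori-spherical. Proposition \ref{P:U} then gives (i).

Finally, let $G$ be of type $G_2$. The absolute root system of $H$ has components of type $A_1$, $A_2$ or $G_2$, and (U) can be checked on each $F$-simple factor. On an anisotropic factor, both orbits in (U) are regular.

The isotropic factors are quasi-split. Their unipotent representations are Iwahori-spherical, apart from the supercuspidal ones of $G_2$ and of the unramified group $\mathrm{SU}_3$. The former are covered by \cite{CMO1}. For the latter, the family and the monodromy are both given by the partition $(2,1)$ \cite{Lus02}. Together with Proposition \ref{P:U}, this proves (ii).\qed

\end{document}
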